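\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,times,fullpage}

\def\dd{{\,\rm d}}
\def\ve{\varepsilon}
\def\qed{\hfill$\square$\medskip}
\def\pf{\noindent{\em Proof.}\ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\title{\bf Movable singularities of the Blasius function\\
and convergence of its Euler transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bounds
\[
    44^\circ<\theta_*<45^\circ
\]
are established for the half-angle $\theta_*$ of the widest sector
about the positive axis in which the Blasius boundary-layer function
is analytic. The lower bound confirms, for the principal branch,
Boyd's conjecture of 1999 that the singularities are confined to
three narrow sectors. It also proves that his Euler transform of
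Blasius' series converges on the whole physical domain. The upper
bound comes from an infinite row of branch points lying below the ray
$\arg z=45^\circ$. On the other sheets confinement fails completely:
for every solution of $g'''+gg''=0$ except the linear functions and
$3/(z-c)$, every point of the plane is a singularity of some branch,
reached along a path of finite length. The proofs match convergent
psi-series to a convergent expansion at infinity, which is controlled
by a quadratic recurrence.
\end{abstract}

\section{Introduction}

\paragraph{The motivating problem.} Where in the complex plane is the
solution of
\begin{equation}\label{bvp}
    f'''+ff''=0,\qquad f(0)=f'(0)=0,\qquad f'(+\infty)=1
\end{equation}
analytic? This is the \emph{Blasius function} \cite{Blasius}, the
stream function of the laminar boundary layer on a flat plate. Its
existence and uniqueness on the positive axis were proved by Weyl
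\cite{Weyl}. The other common normalization, $2f'''+ff''=0$, has the
solution $\sqrt2f(z/\sqrt2)$, so angles are the same in both.

\paragraph{Blasius' series.} The expansion at the wall is
\begin{equation}\label{taylor}
    f(z)=\sum_{n\ge0}(-1)^na_nz^{3n+2},\qquad a_n>0.
\end{equation}
Its radius of convergence is only $R\approx4.023$, because of three
singularities at $-R$ and $Re^{\pm i\pi/3}$. The form of
(\ref{taylor}) shows that the pattern of singularities is invariant
under rotation by $120^\circ$. We call the continuation of
(\ref{taylor}) along rays from the origin the \emph{principal
branch}, and put
\[
    \theta_*:=\sup\{\theta: f\text{ extends analytically to }
    |\arg z|<\theta\}.
\]

\paragraph{Boyd's conjectures.} Boyd \cite{Boyd99} charted $f$
numerically in the complex plane; see also his survey \cite{Boyd08}.
His computations suggested two statements.
\begin{itemize}
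\item[(A)] All singularities of $f$ lie in three narrow sectors.
\item[(B)] The Euler transform of (\ref{taylor}), namely
\begin{equation}\label{euler}
    f(z)=z^2\sum_{n\ge0}\beta_n\Bigl(\frac{z^3}{R^3+z^3}\Bigr)^n,
\end{equation}
converges for all real $z\ge0$.
\end{itemize}
The series (\ref{euler}) has since been treated as an exact solution
of (\ref{bvp}) (see \cite{BRW}), but we know of no proof of either
statement. Both require the exclusion of movable singularities from
an unbounded region.

\paragraph{Earlier rigorous results.} Real solutions, including those
that blow up, are well understood; see Coppel \cite{Coppel} and
Brighi, Fruchard and Sari \cite{BFS}. Near a singularity, Boyd found
a simple pole corrected by an infinite series of cosines of
logarithms. Varin \cite{Varin} recently proved the convergence of the
local expansion and gave algorithms for locating individual
singularities.

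At infinity, Costin and Tanveer \cite[Theorem 1]{CT} obtained
approximations with rigorous error bounds on the real axis. We need
the following consequence of their theorem. The solution $F$ of
$F'''+FF''=0$ with $F(0)=F'(0)=0$ and $F''(0)=1$ satisfies
\[
    F(x)-ax-b\sim c\sqrt{a/2}\;t^{-1}e^{-t},\qquad
    t:=\tfrac a2(x+b/a)^2,\qquad x\to+\infty,
\]
where $a,b,c$ are within $10^{-4}$ of $\frac{3221}{1946}$,
$-\frac{2763}{1765}$, $\frac{377}{1613}$, respectively. Since
$f(z)=a^{-1/2}F(a^{-1/2}z)$, this gives
\begin{equation}\label{far}
    f(z)=w+(C_B+o(1))\,w^{-2}e^{-w^2/2},\qquad
    w:=z-\delta\to+\infty,
\end{equation}
with $\delta=-b/\sqrt a$ (the displacement thickness) and
$C_B=\sqrt2\,c$. In particular
\begin{equation}\label{num}
    1.21<\delta<1.22,\qquad 0<C_B<\tfrac13 .
\end{equation}
These are the only numerical facts that our proofs import.

\paragraph{The singularity-free sector.} The Gaussian term in
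(\ref{far}) suggests that $\theta_*=45^\circ$. This guess is wrong,
by less than one degree. Put
\[
    \sigma_k:=\sqrt{4\pi k}\,e^{i\pi/4},
\]
and let $\xi_*$ be the radius of convergence of
$P(\xi):=\sum_{n\ge1}b_n\xi^n$, where
\begin{equation}\label{bn}
    b_1=1,\qquad n^2(n-1)b_n=\sum_{1\le j<n}j^2b_jb_{n-j}
    \qquad(n\ge2).
\end{equation}

\begin{thm}\label{thm-sector}
{\rm(i)} The Blasius function is analytic on the closed sector
$|\arg z|\le44^\circ$ and on the closed quarter-plane
$|\arg(z-\delta)|\le45^\circ$. In the sector,
$f(z)=z-\delta+O(e^{-\ve|z|^2})$ for some $\ve>0$.

{\rm(ii)} For every large $k$, it can be continued inside
$|\arg z|<45^\circ$ up to a branch point of infinite order at
\begin{equation}\label{zk}
    z_k=\delta+\sigma_k-
    \frac{3\log\sigma_k+\log(\xi_*/C_B)+o(1)}{\sigma_k},
    \qquad
    \arg z_k=\frac\pi4-\frac{\delta+o(1)}{\sqrt{8\pi k}} .
\end{equation}

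{\rm(iii)} We have $44^\circ<\theta_*<45^\circ$.
\end{thm}
Thus (A) holds for the principal branch, with three sectors of
opening $32^\circ$ centred on the rays through the nearest
singularities. The opening cannot be reduced to $30^\circ$. Part (i)
leads to (B) in a precise form.

\begin{thm}\label{thm-euler}
The coefficients of the Euler transform satisfy
\[
    \beta_n=\frac{n^{-4/3}}{R\,\Gamma(-\frac13)}
    -\frac{\delta\,n^{-5/3}}{R^2\,\Gamma(-\frac23)}+O(n^{-7/3}).
\]
The series (\ref{euler}) converges absolutely to the principal branch
when $\re z^3\ge-R^3/2$, in particular for all real $z\ge0$, and it
diverges elsewhere.
\end{thm}

\paragraph{Our approach.} We expand $f$ at infinity in powers of the
amplitude $C_B$. The coefficients are entire functions of $w$, and the
sequence (\ref{bn}) enters twice. First, the Gaussian lies below each
of its tangent exponentials, so $P$ supplies a family of majorants.
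This gives the singularity-free region. Second, $P$ describes the
limit of $f$, after rescaling, along the edge of that region. The
psi-series at the singularity of $P$ has as many free parameters as
the order of the equation. The singularity therefore survives
perturbation, and each copy of it yields one point $z_k$.

Rows of singularities along directions in which an exponentially
small term becomes large were studied in general by Costin and Costin
\cite{CC}, and our rescaling follows their idea. The inductive bound
for a quadratic recurrence, and the passage from a convergent
psi-series to coefficient asymptotics, are techniques used by Chern,
Hwang and Mart\'\i nez \cite{CHM} for random trees.

\paragraph{Features.} The expansion at infinity converges all the way
down to the wall, so a single series covers the sector in
Theorem~\ref{thm-sector}(i). Also, the restriction of (A) to the
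principal branch is essential. Between consecutive points $z_k$ one
can pass to a new sheet, on which $f$ again has a Gaussian far field,
rotated and on a smaller scale. Iterating this, we show that
\emph{every} complex number is a singularity of some branch of $f$
(Theorem~\ref{thm-all}).

\paragraph{Outline of this paper.} Section~\ref{sec-psi} contains the
local theory and the asymptotics of $a_n$. Section~\ref{sec-far}
constructs the expansion at infinity and proves
Theorems~\ref{thm-sector}(i) and~\ref{thm-euler}.
Section~\ref{sec-row} completes the proof of
Theorem~\ref{thm-sector}, and Section~\ref{sec-sheets} treats the
other sheets. Two proofs are deferred to the Appendix.

\paragraph{Notations.} A \emph{solution} is an analytic, possibly
multivalued, solution of
\begin{equation}\label{de}
    g'''+gg''=0.
\end{equation}
Its \emph{data} at a point are $(g,g',g'')$. Since $g''$ is a constant
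multiple of $\exp(-\int g)$, it has no zeros unless $g$ is linear.
If $g$ is a solution, so is each \emph{rescaling} $\mu g(\mu(z-c))$
with $\mu\ne0$. Where $g\ne0$, the data are determined up to
rescaling by $X:=g'/g^2$ and $Y:=g''/g^3$. In the time $\tau$ defined
by ${\rm d}\tau=g\dd z$,
\begin{equation}\label{XY}
    \dot X=Y-2X^2,\qquad \dot Y=-(1+3X)Y .
\end{equation}
Conversely, any continuation of an orbit of (\ref{XY}) gives a
continuation of $g$, through $\dot g=Xg$ and $\dot z=1/g$.

\section{Psi-series at a movable singularity}\label{sec-psi}

The facts in Lemmas~\ref{lmm-psi}--\ref{lmm-real} are known in
substance \cite{Boyd99,BFS,Coppel,Varin}. We prove them in the form
needed for perturbation.

\paragraph{Leading order and resonances.} Let $Z:=z-\zeta$. The
dominant balance in (\ref{de}) is $g\sim3/Z$, and a correction
$Z^{\nu-1}$ enters the linearized equation with the factor
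\[
    (\nu+1)(\nu^2-4\nu+6)=(\nu+1)(\nu-r)(\nu-\bar r),\qquad
    r:=2+i\sqrt2 .
\]
We therefore look for a psi-series
\begin{equation}\label{psi}
    g(z)=Z^{-1}\Psi(AZ^r,BZ^{\bar r}),\qquad
    \Psi(u,v)=3+u+v+\sum_{m+n\ge2}c_{m,n}u^mv^n .
\end{equation}

\begin{lmm}\label{lmm-psi}
There are unique coefficients $c_{m,n}=\overline{c_{n,m}}$ such that
(\ref{psi}) solves (\ref{de}) for all $A,B$. The series $\Psi$
converges for $|u|+|v|<\frac14$.
\end{lmm}
See Appendix A1. We call $\zeta$ a \emph{psi-point} of a solution if
some branch has the form (\ref{psi}), with $(A,B)\ne(0,0)$, along a
segment ending at $\zeta$. The representation then holds for small
$|Z|$ in any bounded range of $\arg Z$. A circuit around $\zeta$
multiplies $A$ by $e^{-2\sqrt2\pi}$ and $B$ by $e^{2\sqrt2\pi}$, so a
psi-point is a branch point of infinite order.

\paragraph{Matching the free parameters.} The three parameters
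$\zeta,A,B$ can be recovered from the data.

\begin{lmm}\label{lmm-match}
There is an open neighbourhood $\mathcal N$ of $(-\frac13,\frac29)$
in $\C^2$ with the following property. Let $g$ be a solution not of
the form $3/(z-c)$, with $g\ne0$ and $(X,Y)\in\mathcal N$ at $z_1$.
Then $g$ continues along a segment from $z_1$ to a psi-point $\zeta$,
and $z_1-\zeta$ is a continuous function of the data at $z_1$. If the
data are real and $g(z_1)>0$, then $z_1-\zeta>0$ and $B=\bar A$.
\end{lmm}
\pf Put $D:=ru\partial_u+\bar rv\partial_v$. For the solution
(\ref{psi}),
\begin{align*}
    X&=\frac{(D-1)\Psi}{\Psi^2}
      =-\frac13+\frac{(r+1)u+(\bar r+1)v}{9}+\cdots,\\
    Y&=\frac{(D-1)(D-2)\Psi}{\Psi^3}
      =\frac29+\frac{(r+1)(r-4)u+(\bar r+1)(\bar r-4)v}{27}+\cdots.
\end{align*}
The Jacobian at the origin is $|r+1|^2(\bar r-r)/243\ne0$. Hence a
small bidisk $|u|,|v|<\ve$, on which $|\Psi-3|<1$, is mapped
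biholomorphically onto a neighbourhood $\mathcal N$.

Given the data at $z_1$, take the corresponding $(u,v)$ and put
$Z_1:=\Psi(u,v)/g(z_1)$ and $\zeta:=z_1-Z_1$. The solution
$Z^{-1}\Psi(u(Z/Z_1)^r,v(Z/Z_1)^{\bar r})$ is analytic along
$0<Z/Z_1\le1$. It has the same values of $g,X,Y$ at $z_1$, so it
equals $g$. Here $(u,v)\ne(0,0)$ since $g\ne3/Z$. For real data,
injectivity forces $v=\bar u$, and then $\Psi(u,v)>0$. \qed

\begin{lmm}\label{lmm-real}
Let $g$ be a real solution, not of the form $3/(z-c)$, with $g>0$,
$g'<0$ and $g''>0$ at some real point. Then $g$ has a singularity to
the left of that point. The first one is a psi-point $\zeta$, and
Lemma~\ref{lmm-match} applies at all real $z_1>\zeta$ close to
$\zeta$.
\end{lmm}
\pf Put $p:=-X>0$ and $q:=-Y/X>0$, and reverse the time in
(\ref{XY}). Then $z$ decreases and
\[
    \dot p=p(q-2p),\qquad \dot q=q(1-p-q).
\]
The function $p-\frac13\log p+q-\frac23\log q$ is proper on the
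positive quadrant, and its derivative along orbits is
$-2(p-\frac13)^2-(q-\frac23)^2$. So the orbit exists for all positive
times and $(X,Y)\to(-\frac13,\frac29)$. Apply
Lemma~\ref{lmm-match}. \qed

\paragraph{Asymptotics of $a_n$.} As a first application we obtain
the following.

\begin{thm}\label{thm-an}
There are constants $K>0$ and $\varphi\in\mathbb R$ such that
\[
    a_n=9R^{-3n-3}\Bigl(1+\frac{K\cos(\sqrt2\log n+\varphi)}{n^2}
    +O(n^{-3})\Bigr).
\]
\end{thm}
\pf The function $\phi(s):=f(-s)=\sum a_ns^{3n+2}$ solves
$\phi'''=\phi\phi''$ with $\kappa:=\phi''(0)>0$, which gives $a_n>0$.
By Lemma~\ref{lmm-real} and Pringsheim's theorem, $R<\infty$, and in
a slit disk about $R$,
\[
    \phi(s)=\frac3{R-s}+A(R-s)^{r-1}+\bar A(R-s)^{\bar r-1}
    +O(|R-s|^3),\qquad A\ne0 .
\]

We check that $Re^{i\alpha}$ is regular if $e^{3i\alpha}\ne1$. The
primitive $\Phi(s):=\int_0^s\phi$ satisfies
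$\Phi'''=\kappa e^\Phi$ and, by positivity of its coefficients,
\[
    \re\Phi(se^{i\alpha})\le\Phi(s)-\kappa s^3(1-\cos3\alpha)/6
    \qquad(0\le s<R).
\]
Thus $|\Phi'''(se^{i\alpha})|\le q\Phi'''(s)$ on $[R/2,R)$ for some
$q<1$. Three integrations give
$|\Phi(se^{i\alpha})|\le-3q\log(R-s)+O(1)$, whence
$\Phi'''(se^{i\alpha})=O((R-s)^{-3q})$. Three further integrations
show that $\Phi$ is bounded on this radius. Then so is $\Phi'''$. The
data of $\phi$ therefore have finite limits at $Re^{i\alpha}$, and
that point is regular.

Singularity analysis \cite[Theorem VI.5]{FS} now applies, with three
equal contributions. With $N=3n+2$ it gives
\[
    a_n=3R^{-N-1}\Bigl(3+2\re\frac{AR^rN^{-r}}{\Gamma(1-r)}
    +O(N^{-3})\Bigr),
\]
which is the assertion. \qed

\section{The expansion at infinity}\label{sec-far}

\paragraph{A quadratic recurrence.} Let
$\vartheta:=\xi\,{\rm d}/{\rm d}\xi$. Define polynomials
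$\mathcal E_n$, with nonnegative coefficients, by
$\exp(\sum_{j\ge1}x_j\xi^j)=\sum_{n\ge0}
\mathcal E_n(x_1,\dots,x_n)\xi^n$. The equation
$\vartheta^3h=\xi e^h$ has the formal solution
$h=\sum_{n\ge1}h_n\xi^n$, where
\begin{equation}\label{hn}
    n^3h_n=\mathcal E_{n-1}(h_1,\dots,h_{n-1})>0 .
\end{equation}
Differentiation gives $\vartheta^4h=(1+\vartheta h)\vartheta^3h$.
Comparing coefficients shows that $nh_n=b_n$, that is,
$\vartheta h=P$. The same identity shows that
\[
    S(t):=1+P(e^{-t})
\]
solves (\ref{de}). Up to rescaling, $S$ is the boundary layer of
Sakiadis \cite{Sakiadis} on a moving wall. The recurrence (\ref{bn})
and the numerical value $\xi_*\approx3.5$ can be found in \cite{BRW}.

\begin{lmm}\label{lmm-xi}
We have $2\sqrt3\le\xi_*<\infty$. The first singularity of $S$ on the
negative axis is a psi-point, at $t_*:=-\log\xi_*$.
\end{lmm}
\pf Let $\rho:=2\sqrt3$. Then $b_1\rho<\frac72$ and $b_2\rho^2=3$.
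Let $n\ge3$, and assume $b_j\rho^j\le3$ for $2\le j<n$. Separating
the terms $j=1$ and $j=n-1$ in (\ref{bn}), we get
\begin{align*}
    n^2(n-1)b_n\rho^n
    &\le9\sum_{1\le j<n}j^2+\tfrac32\bigl(1+(n-1)^2\bigr)\\
    &\le\tfrac32n(n-1)(2n-1)+\tfrac32n(n-1)=3n^2(n-1).
\end{align*}
So $b_n\le3\rho^{-n}$ for all $n\ge2$. Since $S>0$, $S'<0$ and
$S''>0$ at $t=0$, the rest follows from Lemma~\ref{lmm-real} and
Pringsheim's theorem. \qed

\paragraph{Construction and absolute convergence.} If
\begin{equation}\label{Heq}
    H'''(w)=-Ce^{-w^2/2+H(w)},
\end{equation}
then $w-H'(w)$ solves (\ref{de}). We solve (\ref{Heq}) by
$H=\sum_{n\ge1}C^nH_n$, where
\begin{equation}\label{Hn}
    H_n(w):=\frac12\int_0^\infty s^2\,Q_n(w+s)\dd s,\qquad
    Q_n:=e^{-w^2/2}\mathcal E_{n-1}(H_1,\dots,H_{n-1}).
\end{equation}
For $w=x+iy$, $\lambda>0$ and $C\in\C$, put
\[
    M_\lambda(w):=\lambda^{-3}e^{(y^2+\lambda^2)/2-\lambda x},\qquad
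    \Omega_C:=\{w:|C|M_\lambda(w)<\xi_*\text{ for some }\lambda>0\}.
\]
The set $\Omega_C$ is open and invariant under translation to the
right. It contains the far right part of each horizontal strip, so it
is connected. Note that $M_x(w)=x^{-3}|e^{-w^2/2}|$ for $x>0$.

\begin{prop}\label{prop-far}
The functions $H_n$ are entire, and
\begin{equation}\label{major}
    |H_n^{(j)}(w)|\le(n\lambda)^jh_nM_\lambda(w)^n
    \qquad(w\in\C,\ \lambda>0,\ 0\le j\le3).
\end{equation}
Hence
\[
    G_C(w):=w-\sum_{n\ge1}C^nH_n'(w)
\]
is a solution on $\Omega_C$, jointly analytic in $(w,C)$. Moreover,
for fixed $n$ and $0\le j\le3$,
\begin{equation}\label{termwise}
    H_n^{(j)}(w)\sim(-nw)^jh_n\bigl(w^{-3}e^{-w^2/2}\bigr)^n
    \qquad(w\to\infty,\ |\arg w|\le\pi/3).
\end{equation}
\end{prop}
\pf The inequality $(x-\lambda)^2\ge0$ gives
$|e^{-w^2/2}|\le\lambda^3M_\lambda(w)$. If (\ref{major}) holds for
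smaller indices, then (\ref{hn}) gives
$|Q_n|\le(n\lambda)^3h_nM_\lambda^n$. Also
$M_\lambda(w+s)=M_\lambda(w)e^{-\lambda s}$. So the integral
(\ref{Hn}) converges locally uniformly, and
\[
    H_n'''=-Q_n,\qquad
    H_n^{(j)}(w)=-\int_0^\infty H_n^{(j+1)}(w+s)\dd s\qquad(j=0,1,2).
\]
Each integration divides the bound by $n\lambda$, which proves
(\ref{major}). Thus $\sum C^nH_n$ converges absolutely and locally
uniformly for $w\in\Omega_C$, and its sum satisfies (\ref{Heq}).

If $\phi(w)\sim w^{-m}e^{-nw^2/2}$ in $|\arg w|\le\pi/3$, with
$m\ge0$, then $\int_0^\infty\phi(w+s)\dd s\sim\phi(w)/(nw)$. This
follows by dominated convergence after replacing $s$ by $s/|w|$,
since $\re w\ge|w|/2$. Now (\ref{termwise}) follows by the same
induction, starting each time from $j=3$. \qed

In particular $G_C(w)-w=(C+o(1))w^{-2}e^{-w^2/2}$ as $w\to+\infty$.
The next lemma identifies the solutions that arise in this way.

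\begin{lmm}\label{lmm-ident}
Let $g$ be a complex-valued solution on $[x_0,\infty)$ with
$g'(x)\to\mu^2\ne0$, where $|\arg\mu|<\pi/4$. Then
$g(x)=\mu G_C(\mu(x-c))$ for some $c,C$ and all large $x$.
\end{lmm}
\pf Since $g\sim\mu^2x$ and $g''=g''(x_0)\exp(-\int_{x_0}^xg)$, we
have $g''=O(e^{-\ve x^2})$. Hence $g(x)=\mu^2(x-c)+E(x)$ with
$E,E'=O(e^{-\ve x^2})$. Put $w:=\mu(x-c)$ and
$\tilde H(w):=\int_x^\infty E$. Then $g=\mu(w-\tilde H')$, and the
formula for $g''$ says that $\tilde H$ solves (\ref{Heq}) for some
$C$.

By (\ref{major}) with $\lambda=\re w$, the far part of this ray lies
in $\Omega_C$, and $H=\sum C^nH_n$ and its first two derivatives have
Gaussian decay along it. Integrate the difference of the two
equations three times from infinity. The supremum $\Delta(x)$ of
$|\tilde H-H|$ beyond $x$ then satisfies
$\Delta(x)\le o(1)\Delta(x)$, so it vanishes for large $x$. \qed

\paragraph{Proof of Theorem~\ref{thm-sector}(i).} By
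Lemma~\ref{lmm-ident} and (\ref{far}), $f(z)=G_{C_B}(z-\delta)$ for
large real $z$. By (\ref{num}) and Lemma~\ref{lmm-xi},
$2\log(\xi_*/C_B)>\log108>4.68$. Choosing $\lambda=1$ or $\lambda=x$,
we see that $x+iy\in\Omega_{C_B}$ whenever
\begin{equation}\label{region}
    y^2\le\begin{cases}
        2x+3.68,&x\le1,\\
        x^2+6\log x+4.68,&x\ge1.
    \end{cases}
\end{equation}
This includes the quarter-plane $|y|\le x$.

For the sector, note that
$\tan^244^\circ=0.9325\ldots<\frac{14}{15}$. It suffices to show that
$\frac{14}{15}(x+1.22)^2$ is at most the right-hand side of
(\ref{region}) for $x\ge-1.22$. On $[-1.22,1]$ this holds at both
endpoints ($0<1.24$ and $4.6<5.68$), hence throughout by convexity.
For $x\ge1$ let
\[
    \phi(x):=x^2+6\log x+4.68-\tfrac{14}{15}(x+1.22)^2,\qquad
    \phi'(x)=\frac{2(x^2-17.08x+45)}{15x}.
\]
The minimum of $\phi$ on $[1,\infty)$ is attained either at $1$ or at
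the larger zero $x_1=13.825\ldots$ of $\phi'$. We have $\phi(1)>1$
and $\phi(x_1)>0.3$.

So $G_{C_B}(z-\delta)$ is analytic on the closed sector
$|\arg z|\le\arctan\sqrt{14/15}$. It agrees with $f$ on $[0,\infty)$
by analytic continuation, and in particular $\theta_*>44^\circ$.
Finally, (\ref{major}) gives $|f(z)-w|\le xP(C_BM_x(w))$ for large
$z$ in the sector, and there $M_x(w)=O(e^{-\ve|z|^2})$. \qed

\paragraph{Proof of Theorem~\ref{thm-euler}.} Write $f(z)=z^2T(z^3)$.
The function $T(t)$ is analytic in the union of the disk $|t|<R^3$
and the sector $|\arg t|<132^\circ$. The substitution
$t=R^3u/(1-u)$ maps $\{|u|\le1,\ u\ne1\}$ onto the half-plane
$\re t\ge-R^3/2$. A point of this half-plane outside the disk has
$|\arg t|\le120^\circ$. Also, if $|1-u|$ is small and
$|\arg(1-u)|<125^\circ$, then $|\arg t|<132^\circ$. Hence
$\sum\beta_nu^n=T(t)$ is analytic in a $\Delta$-domain at $1$, in the
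sense of \cite[Ch.~VI]{FS}. As $u\to1$ in that domain,
Theorem~\ref{thm-sector}(i) gives
\[
    T(t)=\frac1z-\frac\delta{z^2}+O(e^{-\ve|z|^2})
    =\frac{(1-u)^{1/3}}R-\frac{\delta(1-u)^{2/3}}{R^2}
    +O(|1-u|^{4/3}).
\]
The transfer theorem \cite[Theorem VI.4]{FS} yields the expansion of
$\beta_n$. It follows that $\sum\beta_nu^n$ converges absolutely for
$|u|\le1$ and diverges for $|u|>1$. \qed

\section{A row of branch points}\label{sec-row}

\paragraph{Rescaling along the edge.} Let $C\ne0$. All estimates in
this section are uniform for $C$ in compact subsets of
$\C\setminus\{0\}$. For large $k$, the map
\[
    w\mapsto\sigma_k\bigl(1+2(\log C-3\log w)/\sigma_k^2\bigr)^{1/2},
\]
with principal values, is a contraction of the disk
$|w-\sigma_k|\le1$. Since $\sigma_k^2/2=2\pi ik$, its fixed point
$w_k$ satisfies
\begin{equation}\label{wk}
    Cw_k^{-3}e^{-w_k^2/2}=1,\qquad
    w_k=\sigma_k+\frac{\log C-3\log\sigma_k+o(1)}{\sigma_k}.
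\end{equation}
Put $x_k:=\re w_k$. Then $|C|M_{x_k}(w_k)=(|w_k|/x_k)^3\to2\sqrt2$.
So, for large $k$,
\begin{equation}\label{three}
    |C|M_{x_k}\le3<\xi_*
\end{equation}
on the vertical segment from $x_k$ to $w_k$, and this segment lies in
$\Omega_C$.

\begin{prop}\label{prop-row}
The data at $t=0$ of the solutions
$S_k(t):=w_k^{-1}G_C(w_k+t/w_k)$ converge to those of $S$. For large
$k$, the function $G_C$ continues from $w_k$, along a path of length
$O(k^{-1/2})$, to a psi-point at $w_k+(t_*+o(1))/w_k$.
\end{prop}
\pf By (\ref{termwise}) and (\ref{wk}),
$w_k^{-j}C^nH_n^{(j)}(w_k)\to(-n)^jh_n$. By (\ref{major}) and
(\ref{three}), these terms are bounded by $n^jh_n3^n$, which is
summable. Taking $j=1,2,3$ and summing over $n$, we obtain
\[
    (S_k,S_k',S_k'')(0)\to
    \Bigl(1+\sum nh_n,\ -\sum n^2h_n,\ \sum n^3h_n\Bigr)
    =(S,S',S'')(0).
\]
By Lemmas~\ref{lmm-real} and~\ref{lmm-xi}, there is $t_1\in(t_*,0)$
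at which Lemma~\ref{lmm-match} applies to $S$ and gives the psi-point
$t_*$. By continuous dependence on the data, $S_k$ continues along
$[t_1,0]$ for large $k$, and its data at $t_1$ converge to those of
$S$. Lemma~\ref{lmm-match} then gives a psi-point $t_*+o(1)$ of
$S_k$. \qed

\paragraph{Proof of Theorem~\ref{thm-sector}(ii) and (iii).} Take
$C=C_B$. Proposition~\ref{prop-row} and (\ref{wk}) give (\ref{zk}).
To reach $z_k$, start at $\delta+x_k$ on the positive axis, go
vertically to $\delta+w_k$, and follow the short path of the
proposition. On this route $0\le\im z\le\re z-\delta+o(1)$. For a
fixed large $k$, the route and its endpoint therefore lie in a sector
$|\arg z|<\theta$ with $\theta<45^\circ$. Since $f$ is unbounded
along it, $\theta_*\le\theta$. The lower bound was proved in
Section~\ref{sec-far}. \qed

\section{Singularities on the other sheets}\label{sec-sheets}

We now allow continuation along arbitrary paths. The result does not
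depend on the boundary conditions in (\ref{bvp}).

\begin{thm}\label{thm-all}
Let $g$ be a solution of (\ref{de}) that is neither linear nor of the
form $3/(z-c)$.

{\rm(i)} The psi-points of $g$ form a countable dense subset of $\C$.

{\rm(ii)} Every $\zeta\in\C$ is the endpoint of a path of finite
length along which $g$ continues analytically, the endpoint excluded,
and on which $g'$ is unbounded.
\end{thm}
In particular, although psi-series describe an open set of solutions,
they account for only countably many of the singularities of a given
solution.

\paragraph{Gaussian branches.} We call $(c,\mu,C)$, with $\mu C\ne0$,
a \emph{Gaussian branch} of $g$ if $\mu G_C(\mu(z-c))$ is an analytic
continuation of $g$. Such branches are stable under perturbation.

\begin{lmm}\label{lmm-open}
For fixed $z_1$, the map from $(c,\mu,C)$ to the data at $z_1$ of
$\mu G_C(\mu(z-c))$ is locally biholomorphic wherever $\mu\ne0$ and
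$\mu(z_1-c)\in\Omega_C$. This includes $C=0$.
\end{lmm}
\pf Up to nonzero constants, the derivatives of $\mu G_C(\mu(z-c))$
in the three parameters are $G_C'$, $G_C+wG_C'$ and $\partial_CG_C$,
evaluated at $w=\mu(z-c)$. They solve the linearized equation on
$\Omega_C$. By Proposition~\ref{prop-far}, they are asymptotic to
$1$, $2w$ and $w^{-2}e^{-w^2/2}$ as $w\to+\infty$, so they are
linearly independent. Their Wronskian, a nonzero multiple of the
Jacobian, therefore has no zeros. \qed

\begin{lmm}\label{lmm-return}
The solution $S$ has a Gaussian branch $(c_S,\mu_S,C_S)$ with
$\mu_S<0$.
\end{lmm}
\pf Let $V(t):=S(t+i\pi)=1+P(-e^{-t})$ for $t\ge0$, and continue $V$
along the real axis. For large $t$ we have $V''<0$, and $V\to1$,
$V'\to0$. As $V''$ has no zeros, $V''<0$, $V'>0$ and $V<1$ on the
whole interval of existence. For $t<0$,
\[
    |V''(t)|=|V''(0)|\exp\int_t^0V\le|V''(0)|e^{-t},
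\]
so $V$ exists on all of $\mathbb R$. Concavity gives
$V(t)\le1+V'(0)t$. The same formula then shows that $V''$ has
Gaussian decay at $-\infty$, so $V'$ has a finite positive limit
there. Apply Lemma~\ref{lmm-ident} to the solution $-V(-x)$. \qed

\begin{prop}\label{prop-exist}
Every solution as in Theorem~\ref{thm-all} has a Gaussian branch.
\end{prop}
For the Blasius function we already have the branch $(\delta,1,C_B)$.
The general case is proved in Appendix A2.

\paragraph{From one sheet to the next.} Let
$\mathcal K:=\{C:|C-C_S|\le|C_S|/2\}$. Fix $w_*>0$ so large that
$[w_*,\infty)\subset\Omega_C$ and $|G_C'(w_*)|\ge\frac12$ for all
$C\in\mathcal K$. To a Gaussian branch with $C\in\mathcal K$ we
attach the \emph{base point} $c+w_*/\mu$ and the \emph{direction}
$\eta:=e^{i\pi/4}|\mu|/\mu$, which is the direction of its row of
psi-points. Put $\omega:=e^{3\pi i/4}$.

\begin{lmm}\label{lmm-step}
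If $g$ has a Gaussian branch, it has one with $C\in\mathcal K$.
Moreover, for each $\ve>0$ there is $L>0$ with the following
property. Let $(c,\mu,C)$ be a Gaussian branch of $g$ with
$C\in\mathcal K$, and let $\ell\ge L/|\mu|$. Then $g$ has a Gaussian
branch $(c',\mu',C')$ with $C'\in\mathcal K$ and
\[
    |c'-c-\ell\eta|\le\ve\ell,\qquad |\eta'-\omega\eta|\le\ve,\qquad
    |\mu'|\ge2|\mu| .
\]
It is obtained by continuation along a path of length at most $3\ell$
between the two base points.
\end{lmm}
\pf Fix a polygonal path from $t=0$ along which $S$ continues to the
base point of its branch $(c_S,\mu_S,C_S)$. Let $(c,\mu,C)$ be any
Gaussian branch of $g$. By Proposition~\ref{prop-row} and continuous
dependence, $S_k$ continues along that path for large $k$. By
Lemma~\ref{lmm-open} it arrives at a Gaussian branch with parameters
$(c_S,\mu_S,C_S)+o(1)$, whose base point is at distance $o(1)$ from
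the end of the path.

Undoing the two rescalings gives a Gaussian branch of $g$ with
\[
    c'=c+\frac{\sigma_k+o(1)}\mu,\qquad
    \mu'=\mu\sigma_k(\mu_S+o(1)),\qquad C'=C_S+o(1).
\]
This proves the first assertion. For $C\in\mathcal K$ the errors are
uniform. Since $\mu_S<0$, we have
$\eta'=-e^{-i\pi/4}\eta+o(1)=\omega\eta+o(1)$. Choose $k$ with
$|\sigma_k|$ nearest to $\ell|\mu|$. As
$|\sigma_{k+1}|-|\sigma_k|\to0$, the three inequalities hold when $L$
is large.

In the $w$-plane the path goes horizontally from $w_*$ to $x_k$, then
vertically to $w_k$, and then has length $O(k^{-1/2})$. Its length in
the $z$-plane is at most $2|\sigma_k|/|\mu|\le3\ell$. \qed

\paragraph{Proof of Theorem~\ref{thm-all}.} Fix $\zeta\in\C$, and
take $\ve=\frac1{36}$ in Lemma~\ref{lmm-step}. Start from a Gaussian
branch with $C\in\mathcal K$, and choose $d$ such that
\begin{equation}\label{ind}
    |\zeta-c|\le d,\qquad d\ge L/|\mu| .
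\end{equation}
Write $(\zeta-c)/\eta=\alpha-i\beta$ with $\alpha,\beta$ real, and put
\[
    \ell_1:=2d+\alpha,\qquad \ell_2:=2\sqrt2\,d,\qquad
    \ell_3:=2d+\beta .
\]
These numbers lie in $[d,3d]$, and
$\zeta-c=\eta(\ell_1+\ell_2\omega+\ell_3\omega^2)$. Apply
Lemma~\ref{lmm-step} three times, with these lengths. The errors in
position total at most $9\ve d$. The errors in direction contribute
at most $\ve\ell_2+2\ve\ell_3\le9\ve d$. So the resulting branch
satisfies (\ref{ind}) with $d/2$ in place of $d$, and it is reached
by a path of length at most $27d$.

Repeating this gives branches with $c\to\zeta$ and $|\mu|\to\infty$.
Their base points tend to $\zeta$ and lie on a path of length at most
$54d$. At each base point $|g'|\ge|\mu|^2/2$. This proves (ii).

By Proposition~\ref{prop-row} with one fixed large $k$, each of these
branches has a psi-point at distance $O(1/|\mu|)$ from $c$. Hence the
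psi-points are dense. By the proof of Lemma~\ref{lmm-match}, each
psi-point is determined by a germ of $g$ at a nearby point with
rational coordinates. There are only countably many such germs, by
the Poincar\'e--Volterra theorem. \qed

\section{Conclusions}

One quadratic recurrence governs both the region in which the Blasius
function is analytic and the singularities that bound it. Used as a
majorant, it confines the singularities of the principal branch and
proves the convergence of the Euler transform. Used as a scaling
limit, together with the psi-series, it shows that the angle obtained
is within one degree of the best possible, and that no confinement
holds on the full Riemann surface.

We have not determined the exact value of $\theta_*$, nor listed all
the singularities of the principal branch inside the three narrow
sectors. It would also be of interest to know how far the results
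extend to the Falkner--Skan equation, which lacks the scaling
symmetry used in Section~\ref{sec-sheets}.

\section*{Appendix}

\subsection*{A1. Convergence of the psi-series}

We prove Lemma~\ref{lmm-psi} by majorants; see Hille \cite{Hille} for
psi-series in general. Index the coefficients of $\Psi$ by
$\nu=mr+n\bar r$, which determines $(m,n)$. Substituting (\ref{psi})
into (\ref{de}) gives
\[
    (\nu+1)(\nu-r)(\nu-\bar r)\,c_\nu
    =-\sum_{\substack{\nu_1+\nu_2=\nu\\ \nu_1,\nu_2\ne0}}
    (\nu_2-1)(\nu_2-2)\,c_{\nu_1}c_{\nu_2}.
\]
Both sides vanish when $N:=m+n=1$. For $N\ge2$ we have $\re\nu=2N$,
so the factor on the left has modulus at least $20(N-1)^2$. On the
right $\re\nu_2\ge2$, so
$|(\nu_2-1)(\nu_2-2)|\le|\nu_2|^2\le6(N-1)^2$. Thus the $c_\nu$ are
uniquely determined, have the stated symmetry, and satisfy
$|c_\nu|\le\sum|c_{\nu_1}||c_{\nu_2}|$. So $\Psi-3$ is majorized by
the solution $\frac12\bigl(1-\sqrt{1-4(u+v)}\bigr)$ of $T=u+v+T^2$.
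\qed

\subsection*{A2. Existence of a Gaussian branch}

We prove Proposition~\ref{prop-exist}. The property is invariant
under rescaling, which we use freely.

\paragraph{I. The second derivative becomes relatively small.} This
step is a standard use of Liouville's theorem. Let $q$ be a cube root
of $g''$, and put $U_1:=g/q$ and $U_2:=g'/q^2$. In the time $s$
defined by ${\rm d}s=q\dd z$,
\[
    \frac{{\rm d}U_1}{{\rm d}s}=U_2+\tfrac13U_1^2,\qquad
    \frac{{\rm d}U_2}{{\rm d}s}=1+\tfrac23U_1U_2 .
\]
Every continuation of $(U_1,U_2)$ gives one of $g$, through
${\rm d}q/{\rm d}s=-U_1q/3$ and ${\rm d}z/{\rm d}s=1/q$.

Suppose that $|U_1|+|U_2|$ were bounded on all branches of $g$
together. Then $(U_1,U_2)$ would continue along every path in the
$s$-plane. It would be entire and bounded, hence constant. This gives
$g'=-g^2/3$, which is excluded. So there is a sequence of data of
branches of $g$ which, after rescaling, converges to some
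$(\alpha,\beta,0)$ with $\max(|\alpha|,|\beta|)=1$.

\paragraph{II. The case $\beta\ne0$.} Here $(\alpha,\beta,0)$ are the
data of a nonconstant linear function $\mu G_0(\mu(z-c))$, and
$\Omega_0=\C$. By Lemma~\ref{lmm-open}, all nearby data belong to
rescalings of functions $G_C$. For $g$ we have $C\ne0$, since
$g''\ne0$.

\paragraph{III. The case $\beta=0$.} Now $(X,Y)\to(0,0)$ along the
sequence. From each of these points follow (\ref{XY}) for real
$\tau\ge0$. While $|X|\le\frac16$, we have
$|Y(\tau)|\le|Y(0)|e^{-\tau/2}$. If infinitely many of the orbits
reach $|X|=\frac16$, the rescaled data $(1,X,Y)$ at those times bring
us back to case II. Otherwise there is an orbit, with $|Y(0)|$ as
small as we please, on which $|X|<\frac16$ for all $\tau\ge0$.

For the solution $S$, the quantities $X=-\xi+O(\xi^2)$ and
$Y=\xi+O(\xi^2)$ are analytic in $\xi=e^{-t}$. So (\ref{XY}) has an
invariant analytic curve $X=\chi(Y)$ with $\chi(0)=0$. Its invariance
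implies that $U:=X-\chi(Y)$ satisfies
\[
    \dot U=U\bigl(-2U+b(Y)\bigr),\qquad
    b(Y):=3Y\chi'(Y)-4\chi(Y)=O(Y).
\]
If $U(0)=0$ on our orbit, then $g$ is a rescaling of $S$, and
Lemma~\ref{lmm-return} applies. Otherwise $U$ has no zeros, and
$W:=1/U$ solves the linear equation $\dot W=2-b(Y)W$. Since
$b(Y(\tau))$ is absolutely integrable, $W\sim2\tau$. Hence
$X\sim1/(2\tau)$, and at some time $\re X>|Y|$.

Rescale so that the data at that point, taken as $z=0$, are
$(1,X,Y)$, and continue along the positive axis. As long as
$\re g'>0$, we have $\re g\ge1$. Then $|g''(x)|\le|Y|e^{-x}$ and
$|g'-X|\le|Y|$, so that $\re g'\ge\re X-|Y|>0$. These bounds
therefore hold for all $x\ge0$, and $g'$ tends to a limit with
positive real part. Lemma~\ref{lmm-ident} completes the proof. \qed

\end{document}
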